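\documentclass[10pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{claim}{Claim}

\DeclareMathOperator*{\Res}{Res}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\ch}{ch}
\newcommand{\Mb}{\overline{\mathcal M}}
\newcommand{\cor}[1]{\langle\!\langle #1\rangle\!\rangle}
\newcommand{\rmd}[1]{\langle #1\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\cJ}{\mathcal J}
\newcommand{\sJ}{\mathsf J}
\newcommand{\sP}{\mathsf P}
\newcommand{\sI}{\mathsf I}
\newcommand{\sR}{\mathsf R}
\allowdisplaybreaks

\title{Sharp quasi-polynomiality and an ELSV formula for connected leaky completed Hurwitz numbers}
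\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove an ELSV formula for the stable connected $k$-leaky $(r+1)$-completed Hurwitz numbers with two arbitrary ramification profiles. It expresses them through integrals of a product of three Chern polynomials on moduli spaces of spin curves, glued by the coefficients of a Bessel tau-function. We deduce a quasi-polynomiality theorem which strengthens those of Wang--Yang and Hahn--Kramer. It holds for double Hurwitz numbers, and it gives the exact degree and the leading term. For $r=1$ and odd $k$ we show that its denominator is the smallest possible.
\end{abstract}

\section{Introduction}

Hurwitz numbers count ramified covers of the sphere with prescribed branching. Many families of them are quasi-polynomial: once an explicit factor is removed for each part of a ramification profile, what remains depends polynomially on the parts. For simple branching this is explained by the ELSV formula \cite{ELSV}, which identifies the polynomial with a Hodge integral. Formulas of the same kind are known for orbifold, completed-cycle and double Hurwitz numbers \cite{JPT,DKPS,BDKLM}, and for a recent weighted family \cite{ABDKS26}.

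Leaky Hurwitz numbers were introduced by Cavalieri, Markwig and Ranganathan \cite{CMR} as intersection numbers on pluricanonical double ramification cycles. Descendants were added in \cite{CMS} and completed cycles in \cite{AKL}. Wang and Yang \cite[Theorem 1.1]{WY} proved that the single connected leaky completed Hurwitz numbers are quasi-polynomial, without determining the polynomials or their degrees. Hahn and Kramer \cite{HK} found the spectral curve of the problem and established a topological recursion. In the second version of their paper they derive from it quasi-polynomiality for a second profile $(q,\dots,q)$, with the degree bound $3g-3+N$ \cite[Theorem 8.1]{HK} (compare Remark \ref{rem:HK}). They leave open whether the underlying cohomology classes have a natural geometric construction. We give such a construction and use it to compute the quasi-polynomials for any second profile.

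Fix positive integers $k,r,q$ and put
\begin{equation}\label{eq:par}
m=r+1,\qquad M=k+qr,\qquad a=\frac mk,\qquad b=aM-1=\frac{r(M+q)}k,\qquad \rho=\frac1{aM}.
\end{equation}
We write $n=M[n]+\rmd n$ with $0\le\rmd n<M$. The branching condition is encoded by a polynomial
\begin{equation}\label{eq:f}
f(l)=\frac{l^m}{m!}+f_1l^{m-2}+f_2l^{m-4}+\cdots .
\end{equation}
Completed cycles correspond to $f=l^m/m!$. For $r=1$, the constant $f_1$ also accommodates the uncompleted numbers of \cite{CMR} (see \cite[Section 4]{AKL}).

Let $\mu=(\mu_1,\dots,\mu_N)$, and let $\lambda$ be a partition with parts smaller than $q$. We denote by $h_{g,\mu,\lambda}$ the connected genus $g$ number with profiles $\mu$ and $\nu=\lambda\cup(q,\dots,q)$. Every $\nu$ has this form for some $q$, and the single numbers are the case $q=1$. The number of branch points is
\begin{equation}\label{eq:s}
s=\frac{|\mu|-|\lambda|+q(2g-2+N')}{M},\qquad N'=N+l(\lambda).
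\end{equation}
We always assume that $s$ is an integer, since otherwise $h_{g,\mu,\lambda}=0$.

Our first result describes the dependence on $\mu$.

\begin{theorem}\label{thm:1}
Let $2g-2+N>0$, and fix $f$, $\lambda$ and the remainders $\rmd{\mu_1},\dots,\rmd{\mu_N}$. Put $\mathcal D_g=\{j\in\mathbb Z: 0<j<2g,\ m\nmid j\}$. There is a polynomial $P$ such that
\begin{equation}\label{eq:main}
h_{g,\mu,\lambda}=\frac{s!\,(k/m!)^s}{|\Aut\mu|\,|\Aut\lambda|}\prod_{i=1}^N\binom{a\mu_i-1}{[\mu_i]}\cdot R(\mu),\qquad
R(\mu)=\frac{P(\mu_1,\dots,\mu_N)}{\prod_{i=1}^N\prod_{j\in\mathcal D_g}(a\mu_i-j)},
\end{equation}
whenever the denominator is nonzero. The rational function $R$ has degree exactly $3g-3+N'$, and its leading homogeneous part is
\begin{equation}\label{eq:lead}
r^{2g-2+N'}(1-\rho)^{g-1}\,b^{\,s-\sum[\mu_i]}\,M^{2-g-N'}\int_{\Mb_{g,N'}}\frac1{\prod_{i=1}^N(1-\mu_i\psi_i)}.
\end{equation}
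\end{theorem}

For $q=1$, $N>1$ and completed cycles, put $\sigma=2g-2+2N$. Comparing prefactors, the polynomial of \cite[Theorem 1.1]{WY} is a constant multiple of
\[
P(\mu)\prod_{i=1}^N\Big((a\mu_i-[\mu_i])\prod_{0<j<\sigma,\ j\notin\mathcal D_g}(a\mu_i-j)\Big).
\]
So it has degree exactly $3g-3+N+N\sigma$, and at least $2N-1$ linear factors in each variable can be removed from it.

Theorem \ref{thm:1} follows from our second result, which identifies $R$. Let $\mathcal S$ be the universal $M$-th root of $\omega_{\log}^{\otimes q}(-\sum_j\rmd{-i_j}x_j)$ on the universal curve $\pi$. Let $\mathsf p$ be the map from the moduli space of roots to $\Mb_{g,n}$, and let $\mathbb E$ be the Hodge bundle. With $c(V;y)=\sum_iy^ic_i(V)$, define
\begin{equation}\label{eq:Omega}
\Omega_g(i_1,\dots,i_n)=\mathsf p_*\,\frac{c\big(R^\bullet\pi_*(\mathcal S\otimes\omega_{\log}^{\otimes2});-1/b\big)\;c(\mathbb E;\rho)}{c(R^\bullet\pi_*\mathcal S;1)} .
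\end{equation}

\begin{theorem}\label{thm:2}
Let $2g-2+N>0$. For all $f$, $\lambda$ and $\mu$, the number $h_{g,\mu,\lambda}$ is given by the finite graph sum \eqref{eq:graphsum} of integrals of the classes $\Omega$. Suppose that $\lambda=\emptyset$, and that either $g=0$ or
\[
f(l)=f^\flat(l):=\frac1{m!}\prod_{j=0}^r\Big(l-\frac km\Big(j-\frac r2\Big)\Big).
\]
Then the sum has a single term, and for all $\mu$
\begin{equation}\label{eq:ELSV}
h_{g,\mu,\emptyset}=\frac{s!\,(k/m!)^s}{|\Aut\mu|}\prod_{i=1}^N\binom{a\mu_i-1}{[\mu_i]}\;
r^{2g-2+N}(1-\rho)^{g-1}b^{\,s-\sum[\mu_i]}\int_{\Mb_{g,N}}\frac{\Omega_g(\rmd{\mu_1},\dots,\rmd{\mu_N})}{\prod_{i=1}^N(1-\mu_i\psi_i/M)} .
\end{equation}
\end{theorem}

Formally letting $k\to0$ sends $1/b$ and $\rho$ to zero, and turns \eqref{eq:ELSV} into Zvonkine's $qr$-ELSV formula \cite{DKPS}. For completed cycles in positive genus the other graphs do contribute. As an application, we show that the poles they produce are really present.

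\begin{theorem}\label{thm:3}
Let $f=l^m/m!$, $\lambda=\emptyset$, $g\ge1$, $N\ge3$ and $m\nmid k$. Then $R$ has a pole along each hyperplane $a\mu_i=1$. If moreover $r=1$, no factor of the denominator in \eqref{eq:main} cancels.
\end{theorem}

For $r\geq2$ we do not decide whether all factors with $j>1$ are needed. Denominators of this type first appeared for the Bousquet-M\'elou--Schaeffer numbers \cite{BDS}, where they come from an extra ramification point of the spectral curve (see also \cite{ABDKS24}). Here we account for such points by inserting a Bessel tau-function \cite{BHY} at each of them. We work on the spectral curve of \cite{HK}, but we do not use the theorems of \cite{HK} or \cite{WY}.

Section \ref{sec:pre} collects the definitions and the results that we quote. Section \ref{sec:curve} recovers the leaky numbers from the spectral curve by a residue computation. Theorems \ref{thm:2} and \ref{thm:1} are proved in Section \ref{sec:elsv}, and Theorem \ref{thm:3} in Section \ref{sec:poles}.

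\section{Preliminaries}\label{sec:pre}

\subsection{Leaky Hurwitz numbers in the semi-infinite wedge space}

We follow the conventions of \cite{OP,WY}. The semi-infinite wedge space is built on vectors $\underline l$ with $l\in\mathbb Z+\frac12$, and $E_{ij}$ are the normally ordered matrix units. Put $\varsigma(y)=2\sinh(y/2)$ and
\[
\mathcal E_n(y)=\sum_le^{y(l-n/2)}E_{l-n,l}+\frac{\delta_{n0}}{\varsigma(y)},\qquad \alpha_n=\mathcal E_n(0)\quad(n\ne0).
\]
The boson-fermion correspondence identifies the charge zero subspace with $\mathbb C[p_1,p_2,\dots]$. Under it $\alpha_{-j}=p_j$ and $\alpha_j=j\,\partial/\partial p_j$ for $j>0$, and
\begin{equation}\label{eq:bos}
\sum_n\mathcal E_{-n}(y)w^n=\frac1{\varsigma(y)}\exp\Big(\sum_{j>0}\frac{\varsigma(jy)}j\alpha_{-j}w^j\Big)\exp\Big(\sum_{j>0}\frac{\varsigma(jy)}j\alpha_jw^{-j}\Big).
\end{equation}
For a Laurent series $G(y)$ let $[G]_f=\sum_{i\ge0}f^{(i)}(0)\,[y^i]G$. Then $[\mathcal E_n]_f=\sum_lf(l-\frac n2)E_{l-n,l}$ for $n\neq0$. In \eqref{eq:bos}, a product of $j$ bosons is multiplied by $y^{j-1}$ times an even power series. Hence
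\begin{equation}\label{eq:count}
[\mathcal E_n]_f\ \text{ is a sum of normally ordered products of $m+1,\ m-1,\ m-3,\dots$ bosons.}
\end{equation}

Let $\mathcal H=[\mathcal E_k]_f$ and $\mathfrak z(\mu)=|\Aut\mu|\prod_i\mu_i$. The connected leaky Hurwitz numbers are defined by
\begin{equation}\label{eq:def}
\log\Big\langle e^{\sum_iu_i\alpha_i/(i\eps)}\,e^{t\eps^r\mathcal H}\,e^{\sum_jt_j\alpha_{-j}/j}\Big\rangle
=\sum_{g,\nu,\mu}h^\circ_{g,\nu,\mu}\,\eps^{2g-2+l(\mu)}\,\frac{t^s}{s!}\,u_\nu t_\mu .
\end{equation}
Here $u_\nu=\prod_iu_{\nu_i}$, $t_\mu=\prod_it_{\mu_i}$, $|\mu|=|\nu|+ks$ and $rs=2g-2+l(\mu)+l(\nu)$. For $f=l^m/m!$ these are the numbers of \cite{WY}. For $\nu=\lambda\cup(q,\dots,q)$ the last two relations give \eqref{eq:s} and fix the number of parts $q$. If that number is negative, we set $h_{g,\mu,\lambda}=0$.

\subsection{Topological recursion and intersection numbers}

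Let $d\xi$ be a rational $1$-form on $\mathbb P^1$ with simple zeros $\chi$, and put $D=d/d\xi$. Let $Y$ be a rational function which is holomorphic, with $dY\ne0$, at each $\chi$. Set $\omega_{0,1}=Yd\xi$ and $\omega_{0,2}=dz_1dz_2/(z_1-z_2)^2$.

For $2g-2+n>0$, topological recursion \cite{EO} produces symmetric rational differentials $\omega_{g,n}$ with poles only at the points $\chi$. They are characterised by the loop equations \cite{BEO,BS}. Namely, let $z^\pm$ be the two points near $\chi$ with a given value of $\xi$. Then for all $g\geq0$ and any set $z_I$ of further points,
\begin{equation}\label{eq:loop}
\frac{\omega_{g}(z^+,z_I)+\omega_{g}(z^-,z_I)}{d\xi},\qquad
\frac1{d\xi^2}\Big(\omega_{g-1}(z^+,z^-,z_I)+\sum_{\substack{g'+g''=g\\ I'\sqcup I''=I}}\omega_{g'}(z^+,z_{I'})\,\omega_{g''}(z^-,z_{I''})\Big)
\end{equation}
are holomorphic functions of $\xi$ at $\xi(\chi)$. We omit the index $n$ when the arguments are displayed.

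Choose a coordinate $\zeta$ at $\chi$ with $\xi=\xi(\chi)-\zeta^2/2$. Let $\phi_\chi=1/\zeta+O(1)$ be a rational function whose only pole is $\chi$. For a $1$-form $\eta$ holomorphic at $\chi$, put
\[
\mathcal L_\chi(\eta)=(2\pi\psi)^{-1/2}\int_{\mathbb R}e^{-\zeta^2/2\psi}\eta\in\mathbb C[[\psi]],
\]
where the Taylor series of $\eta$ is integrated termwise. Define
\[
\sR_{\chi'\chi}(\psi)=-\mathcal L_\chi(\phi_{\chi'}d\xi),\qquad \Delta_\chi\exp\Big(-\sum_{j\ge1}t_{\chi,j}\psi^j\Big)=-\mathcal L_\chi(dY).
\]

\begin{theorem}[\cite{Eyn,DOSS}; see also {\cite[Section 3]{LPSZ}}]\label{thm:eyn}
For $2g-2+n>0$, the differential $\omega_{g,n}$ is a sum over stable graphs $\Gamma$ of type $(g,n)$ and colourings of their vertices by the points $\chi$. The summand is $1/|\Aut\Gamma|$ times the integral over $\prod_v\Mb_{g_v,n_v}$ of the product of
\begin{itemize}
\item $\Delta_\chi^{2-2g_v-n_v}\exp(\sum_jt_{\chi,j}\kappa_j)$ for each vertex $v$ of colour $\chi$;
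\item $\big(\delta_{\chi\chi'}-\sum_{\chi''}\sR_{\chi''\chi}(\psi)\sR_{\chi''\chi'}(\psi')\big)/(\psi+\psi')$ for each edge between colours $\chi$ and $\chi'$;
\item $\sum_{\chi'}\sR_{\chi'\chi}(\psi_i)\,d\big((1-\psi_iD)^{-1}\phi_{\chi'}\big)(z_i)$ for the $i$-th leg, at a vertex of colour $\chi$.
\end{itemize}
\end{theorem}

\subsection{Chiodo's formula}

The roots in \eqref{eq:Omega} exist when $q(2g-2+n)+\sum_ji_j\equiv0\pmod M$, and then $\mathsf p$ has degree $M^{2g-1}$. Otherwise we put $\Omega_g=0$. Let $B_j$ be the Bernoulli polynomials. Chiodo's formula \cite{Chi} reads
\begin{multline}\label{eq:chiodo}
(j+1)!\,\ch_jR^\bullet\pi_*(\mathcal S\otimes\omega_{\log}^{\otimes e})
=B_{j+1}\big(\tfrac qM+e\big)\kappa_j-\sum_{l=1}^nB_{j+1}\big(\tfrac{\rmd{-i_l}}M\big)\psi_l^j\\
+\frac M2\sum_{i=0}^{M-1}B_{j+1}\big(\tfrac iM\big)\,\iota_{i*}\frac{\psi^j-(-\psi')^j}{\psi+\psi'},
\end{multline}
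where $\iota_i$ is the boundary map with remainder $i$ at a chosen branch of the node. Mumford's formula for $(j+1)!\ch_j\mathbb E$, $j\geq1$, is the same expression with every argument of $B_{j+1}$ replaced by $0$. Put
\begin{gather}
\Lambda_j(h,h')=\frac{(-M)^jB_{j+1}(h)-(M/b)^jB_{j+1}(h')+a^{-j}B_{j+1}(0)}{j(j+1)},\notag\\
\sR_i(\psi)=\exp\Big(-\sum_{j\ge1}\Lambda_j\big(\tfrac iM,\tfrac iM\big)\psi^j\Big),\qquad \mathsf t_j=\Lambda_j\big(\tfrac qM,\tfrac qM+2\big).\label{eq:Rt}
\end{gather}
Exponentiating as in \cite[Corollary 4]{JPPZ}, the class obtained from $\Omega_g(i_1,\dots,i_n)$ by multiplying its degree $j$ part by $M^j$ is
\begin{equation}\label{eq:Omegagraph}
\sum_{\Gamma,\mathsf w}\frac{M^{2g-1-b_1(\Gamma)}}{|\Aut\Gamma|}\,\iota_{\Gamma*}\Big[\prod_ve^{\sum_j\mathsf t_j\kappa_j}\prod_{l=1}^n\sR_{\rmd{-i_l}}(\psi_l)\prod_{\text{edges }(h,h')}\frac{1-\sR_{\mathsf w(h)}(\psi_h)\sR_{\mathsf w(h')}(\psi_{h'})}{\psi_h+\psi_{h'}}\Big].
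\end{equation}
Here $\mathsf w$ assigns a remainder modulo $M$ to each half-edge of the stable graph $\Gamma$. The $l$-th leg receives $\rmd{-i_l}$. Modulo $M$, the remainders sum to $0$ along each edge and to $q(2g_v-2+n_v)$ at each vertex.

\section{Leaky Hurwitz numbers via the spectral curve}\label{sec:curve}

From now on $u_q=1$, $u_i=0$ for $i>q$, and $u=(u_1,\dots,u_{q-1})$ is close to $0$. For $0<t\le t_0:=m!/k$ put
\begin{equation}\label{eq:curve}
Q=\sum_{i=1}^qu_iz^i,\qquad U=1+\frac t{t_0}z^kQ^r,\qquad x=e^\xi=zU^{-a},\qquad Y=QU.
\end{equation}
We call the curve with $(t,u)=(t_0,0)$ the \emph{base curve}. On it
\[
d\xi=\frac{1-bz^M}{1+z^M}\frac{dz}z .
\]
With $c=t/t_0$, the substitution
\begin{equation}\label{eq:scale}
z'=c^{1/M}z,\qquad x'=c^{1/M}x,\qquad Y'=c^{q/M}Y,\qquad u_i'=c^{(q-i)/M}u_i
\end{equation}
turns \eqref{eq:curve} into the curve with parameters $(t_0,u')$, which is close to the base curve. So $d\xi$ has $M$ simple zeros $\chi$, with $dY(\chi)\ne0$, and the $\omega_{g,n}$ are defined.

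The poles of $d\xi$ are $0$, the $M$ simple zeros $\beta$ of $U$, and $\infty$. At these points we use the local coordinates $x$, $v_\beta=\mathrm{const}\cdot x^{-1/a}$ and $w=x^{1/b}$. The constants do not depend on $(t,u)$, and they are chosen so that $v_\beta=U(1-U)^{-\rho}$ and $w\sim1/z$ on the base curve. Note that $x^k$ is rational and that $\omega_{0,1}$ has its only pole at $\infty$.

In this section we show that the $\omega_{g,n}$ generate the leaky Hurwitz numbers after a universal correction at the points $\beta$.

\subsection{The Bessel tau-function}

We begin with the correction. Let $\tilde f(l)=a^mf(l/a)$, which is again of the form \eqref{eq:f}, and put
\[
L=[\mathcal E_{-m}]_{\tilde f}=\sum_l\tilde f\big(l+\tfrac m2\big)E_{l+m,l}.
\]
In this subsection $p_j$ has degree $j-1$.

\begin{proposition}\label{prop:bessel}
There is a unique series
\[
F=C_{(1)}\log p_1+\sum_\sigma C_\sigma\,p_\sigma\,p_1^{-|\sigma|},
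\]
summed over nonempty partitions $\sigma$ with no part $1$, such that $Le^F=0$. It has the following properties.
\begin{enumerate}
\item $F=\sum_{h\ge1}F_h$, where $F_1=C_{(1)}\log p_1$ and $F_h$ has degree $2h-2$.
\item $F$ does not depend on $p_m,p_{2m},\dots$.
\item $C_{(1)}=-\frac{m^2-1}{24}-r!\,a^2f_1$.
\item $F=0$ if $f=f^\flat$.
\end{enumerate}
\end{proposition}

\begin{proof}
A term of $L$ with $n_+$ creation and $n_-$ annihilation operators has degree $m-n_++n_-$. The case $(n_+,n_-)=(m+1,0)$ does not occur, because $L$ raises the energy only by $m$. So by \eqref{eq:count} we have $L=L_1+L_3+\cdots$ with $L_i$ of degree $i$, and \eqref{eq:bos} gives
\[
L_1=\frac1{m!}\sum_{j\ge1}\Big([w^{m+j}]\Big(\sum_ip_iw^i\Big)^m\Big)\alpha_j+\Big(\frac{m+1}{24\,(m-2)!}+a^2f_1\Big)p_1^{m-2}p_2 .
\]
The lowest part of $Le^F=0$ is $L_1p_1^{C_{(1)}}=0$, which is property 3.

Let $G\neq0$ be an element of $\mathbb C[p_1^{\pm1},p_2,\dots]$ of positive degree, and let $j\ge2$ be the largest index on which it depends. The coefficient of $p_{j+1}$ in $L_1(p_1^CG)$ is $p_1^{C+r}\alpha_jG/r!\ne0$. Hence the equation determines $e^F$ degree by degree, and $F$ is unique. The substitution $p_j\mapsto(-1)^{j-1}p_j$ sends $L$ to $-L$, so uniqueness gives property 1. If $f=f^\flat$, then $\tilde f(l+\frac m2)=0$ for $-m<l<0$. Thus $L$ kills the vacuum, which gives property 4.

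For existence we use the Bessel planes of \cite{BHY}. Identify $\underline l$ with $v^{-l-1/2}$ and put $\vartheta=v\partial_v$. The operators $\alpha_j$, $E=\sum_jp_j\alpha_j$ and $L$ are induced by $v^j$, $-\vartheta-\frac12$ and $\mathsf L=v^{-m}\tilde f(\frac r2-\vartheta)$. By \eqref{eq:f}, there are constants $\gamma_i$ with
\[
m!\,\mathsf L=(-\partial_v)^m+\sum_{i=2}^m\gamma_iv^{-i}\partial_v^{m-i}.
\]
So $e^v(m!\,\mathsf L-1)e^{-v}$ equals $-m\partial_v$ plus terms which lower the power of $v$ by at least $2$. The equation $m!\,\mathsf L\Psi=\Psi$ therefore has a formal solution $\Psi=e^{-v}(1+O(v^{-1}))$.

The span of the series $\vartheta^i\Psi$, $i\ge0$, is preserved by $\vartheta$. It is preserved by $\mathsf L$, since $\mathsf L\vartheta=(\vartheta+m)\mathsf L$. It is preserved by $v^m$, since $v^m\vartheta=(\vartheta-m)v^m$ and $v^m\Psi=m!\tilde f(\frac r2-\vartheta)\Psi$. As $e^v\vartheta^i\Psi=(-v)^i+\cdots$, the series $e^v\vartheta^i\Psi$ span a point $W$ of the big cell of the Sato Grassmannian. Let $\tau_W\in1+(p_1,p_2,\dots)\mathbb C[[p_1,p_2,\dots]]$ be its semi-infinite wedge.

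If an element of $\mathbb C[v^{\pm1},\vartheta]$ preserves $W$, then $\tau_W$ is an eigenvector of the induced operator \cite{KS}. Up to an additive constant, conjugation by $e^v$ induces the shift $p_1\mapsto p_1+1$. Hence $\tau=\tau_W(p_1-1,p_2,\dots)$ is an eigenvector of $E$, of $L$ and of every $\alpha_{jm}$ with $j>0$. The relations $[E,L]=mL$ and $[E,\alpha_{jm}]=-jm\,\alpha_{jm}$ force $L\tau=\alpha_{jm}\tau=0$. Finally, $E\log\tau$ is constant, so $F=\log\tau$ has the stated form.
\end{proof}

By properties 1 and 2,
\begin{equation}\label{eq:support}
\frac{\partial^nF_h}{\partial p_{j_1}\cdots\partial p_{j_n}}\ne0\quad\Longrightarrow\quad \sum_i(j_i-1)\le2h-2\ \text{ and no $j_i$ is divisible by $m$.}
\end{equation}

\subsection{Dependence of the differentials on parameters}

The next lemma is a case of the variational formula of \cite{EO}. We include a proof because $\xi$ is not meromorphic.

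\begin{lemma}\label{lem:var}
Let $\partial$ be $\partial_t$ or $\partial_{u_i}$, taken at fixed $x$. Put $G=z^kQ^m/m!$ in the first case and $G=z^i/i$ in the second. Then for all $g\ge0$ and $n\ge1$,
\[
\partial\,\omega_g(z_1,\dots,z_n)=-\Res_{z=\infty}G(z)\,\omega_g(z,z_1,\dots,z_n).
\]
\end{lemma}

\begin{proof}
On the space with coordinates $(z,t,u)$, equation \eqref{eq:curve} and $ak=r+1$ give
\[
dY\wedge d\xi=U\,dQ\wedge\frac{dz}z+dU\wedge\Big(a\,dQ+Q\frac{dz}z\Big)=dQ\wedge\frac{dz}z+dt\wedge\frac{d(z^kQ^m)}{m!}.
\]
Contracting with $\partial$ gives $\partial\omega_{0,1}=dG$, which is the case $(g,n)=(0,1)$.

In general let $\eta_{g,n}$ be the difference of the two sides. The derivatives at fixed $x$ and at fixed $z$ differ by the Lie derivative along a rational vector field with poles only at the points $\chi$. So in its first variable $\eta_{g,n}$ is a rational form with poles only at these points. For $\omega_{0,2}$ the Lie derivative has no pole on the diagonal.

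Apply $\partial$ to \eqref{eq:loop}, and add $\Res_\infty G$ applied to \eqref{eq:loop} with one more variable. By induction on $2g-2+n$, only the terms containing $\eta=\eta_{g,n}$ survive. Thus $(\eta^++\eta^-)/d\xi$ and $(Y^-\eta^++Y^+\eta^-)/d\xi$ are holomorphic at $\chi$, where $\pm$ denotes the value at $z^\pm$. Then $(Y^+-Y^-)\eta^+/d\xi$ is holomorphic too. Both $Y^+-Y^-$ and $d\xi$ have a simple zero at $\chi$, so $\eta$ has no pole there. Hence $\eta=0$.
\end{proof}

We call the following functionals on $1$-forms \emph{modes}:
\[
\sJ_j=\Res_{0}x^{-j},\qquad \sP_{\beta,j}=\Res_{\beta}v_\beta^{-j}\qquad(j\ge1),\qquad\qquad \sI_j=-\frac1j\Res_\infty w^{-j}\qquad(0<j<q).
\]
We write $\omega_g(A_1,\dots,A_n)$ for the result of applying the modes $A_i$ successively to the variables of $\omega_{g,n}$. Put $\bar P_{\beta,j}=\omega_0(\sP_{\beta,j})$. Since $Y$ has a simple zero at $\beta$, we have $\bar P_{\beta,1}\ne0$.

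As in \cite{BDKLM} for ordinary double Hurwitz numbers, the parameters $u$ can be traded for insertions at $\infty$. For $0<j<q$ define the polynomials
\begin{equation}\label{eq:T}
T_j(u)=\frac1{\theta_j}\,[z^{j-q}]\big(z^{-q}Q(z)\big)^{\theta_j}=u_j+O(u^2),\qquad \theta_j=1-\frac{mj}{M+q}>0,
\end{equation}
where the power is expanded at $z=\infty$.

\begin{lemma}\label{lem:shift}
Let $t=t_0$, and let $A_1,\dots,A_n$ with $n\geq1$ be modes at finite points. Then, as power series in $u$,
\[
\omega_g(A_1,\dots,A_n)=\sum_{l\ge0}\frac1{l!}\sum_{j_1,\dots,j_l}T_{j_1}\cdots T_{j_l}\;\omega_g(A_1,\dots,A_n,\sI_{j_1},\dots,\sI_{j_l})\big|_{u=0}.
\]
\end{lemma}

\begin{proof}
We have $w^j=z^{-j}\big(z^{-M}+(z^{-q}Q)^r\big)^{-aj/b}$ and $arj/b=1-\theta_j$. For $0<i,j<q$, Lagrange inversion and the inequality $i-j<M$ give
\[
\frac ji\,[w^{-j}]z^i=[z^{-i}]w^j=[z^{j-i}](z^{-q}Q)^{\theta_j-1}=\frac{\partial T_j}{\partial u_i}.
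\]
So $-\Res_\infty z^i/i=\sum_j(\partial T_j/\partial u_i)\,\sI_j$ on forms holomorphic at $\infty$. The $T_j$ are local coordinates at $u=0$, and by Lemma \ref{lem:var} the derivative $\partial/\partial T_j$ inserts $\sI_j$. The statement is now Taylor's formula.
\end{proof}

\subsection{Calculating the residues}

We package the differentials as correlators of a formal current $\cJ$:
\[
\cor{\cJ(z_1)\cdots\cJ(z_n)}=\sum_{\Pi}\prod_{I\in\Pi}\sum_{g\ge0}\eps^{2g-2+|I|}\,\omega_g(z_I),
\]
where $\Pi$ runs over the set partitions of $\{1,\dots,n\}$. Inside a correlator, a mode stands for that mode applied to a current.

Let $\mathsf x$ be a local coordinate. The normal ordering $:\ \ :_{\mathsf x}$ means that $d\mathsf x_1d\mathsf x_2/(\mathsf x_1-\mathsf x_2)^2$ is subtracted from every $\omega_{0,2}$ which joins two currents inside it. These currents may then be placed at the same point. Define the $1$-form
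\[
\mathcal V(z,y)=\frac{d\xi}y:\exp\int_{\xi-y/2}^{\xi+y/2}\cJ:_\xi ,
\]
expanded in powers of $y$. Suppose that $\mathsf x=\mathrm{const}\cdot e^{\gamma\xi}$. The terms subtracted for $\mathsf x$ and for $\xi$ differ by $d_1d_2\log\frac{\varsigma(\gamma(\xi_1-\xi_2))}{\xi_1-\xi_2}$. Integrating this twice gives
\begin{equation}\label{eq:V}
\mathcal V(z,y)=\frac1{\varsigma(\gamma y)}\frac{d\mathsf x}{\mathsf x}:\exp\int_{\xi-y/2}^{\xi+y/2}\cJ:_{\mathsf x}.
\end{equation}

We let $\mathcal H$ act on polynomials in the modes through $p_j=\sJ_j$. Likewise $L_\beta$ denotes $L$ acting through $p_j=\sP_{\beta,j}$.

\begin{proposition}\label{prop:ward}
There are scalars $K$ and $K_\beta$, depending only on $t,u,\eps$, such that for every polynomial $O$ in the modes $\sJ_j$ and $\sP_{\beta,j}$,
\[
\partial_t\cor O=\eps^r\cor{\mathcal HO}+\sum_\beta K_\beta\cor{L_\beta O}+K\cor O.
\]
\end{proposition}

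\begin{proof}
In each order in $\eps$, the form $\Theta=x^k\,[\cor{\mathcal V(z,y)O}]_f$ is rational in $z$. Its poles lie among the zeros and poles of $d\xi$. It has no residue at the zeros, by Lemma \ref{lem:crit} below. We compute the other residues.

Consider $0$ or a point $\beta$, with its coordinate $\mathsf x=\mathrm{const}\cdot x^\gamma$ and its modes $A_j$. A current in \eqref{eq:V} may be joined to a factor $A_j$ of $O$ by the singular part of $\omega_{0,2}$. This deletes $A_j$ and gives $j\,\mathsf x^{-j}d\mathsf x/\mathsf x$. In all other terms the current enters through a form holomorphic at the point, so it can be replaced by $\sum_jA_j\mathsf x^jd\mathsf x/\mathsf x$. Comparing \eqref{eq:V} with \eqref{eq:bos}, we obtain the Laurent expansion
\[
\cor{\mathcal V(z,y)O}=\sum_n\cor{\mathcal E_{-n}(\gamma y)O}\,\mathsf x^n\frac{d\mathsf x}{\mathsf x},
\]
where $\mathcal E_{-n}$ acts through $p_j=A_j$. At $0$ we have $\gamma=1$, so $\Res_0\Theta=\cor{\mathcal HO}$. At $\beta$ we have $\gamma=-1/a$ and $x^k=\mathrm{const}\cdot v_\beta^{-m}$. Since $f(-l/a)=(-a)^{-m}\tilde f(l)$, the residue at $\beta$ is a constant times $\cor{L_\beta O}$.

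At $\infty$, use \eqref{eq:V} with $\mathsf x=w$ and write $\cJ=\eps^{-1}Yd\xi+\tilde\cJ$. Inside the correlator,
\[
D^i(\tilde\cJ/d\xi)=O(z^{-1}),\qquad D^iY=O(z^{M+q}),\qquad x^k=O(z^{-r(M+q)}).
\]
Monomials without $\tilde\cJ$ contribute a scalar times $\cor O$. A monomial containing $\tilde\cJ$ has no residue unless it has at least $m$ factors $D^iY$. As in \eqref{eq:count}, the only such monomial comes from $:(\cJ/d\xi)^{m+1}:/(m+1)!$. It equals $\eps^{-m}x^kY^m\tilde\cJ/m!=\eps^{-m}G\tilde\cJ$, with $G=z^kQ^m/m!$. By Lemma \ref{lem:var},
\[
\Res_\infty\Theta=-\eps^{-r}\partial_t\cor O+\text{scalar}\cdot\cor O .
\]
The residues of $\Theta$ sum to zero, and the proposition follows.
\end{proof}

It remains to treat the zeros of $d\xi$. The following consequence of the loop equations is of the kind used in \cite{DKPS}. We prove it with the level two null vector equation of conformal field theory.

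\begin{lemma}\label{lem:crit}
The form $x^k\cor{\mathcal V(z,y)O}$ has no residue at any point $\chi$.
\end{lemma}

\begin{proof}
Let $J^\pm=\cJ(z^\pm)/d\xi$, $J_{\rm ev}=(J^++J^-)/2$ and $J_{\rm od}=(J^+-J^-)/2$. The contraction of $J_{\rm ev}$ with itself has singular part $\frac12(\xi-\xi')^{-2}$, and so does that of $J_{\rm od}$. The mixed contraction has none.

By a field we mean a normally ordered polynomial in the $\xi$-derivatives of $J_{\rm ev}$ and $J_{\rm od}$ which is even in $J_{\rm od}$. Call a field regular if its correlators with any currents at other points are holomorphic at $\xi(\chi)$.

\begin{claim}
If $A$ and $A'$ are regular, then so is $(A_{(n)}A')(\xi)=\Res_{\xi'=\xi}(\xi'-\xi)^nA(\xi')A'(\xi)\,d\xi'$ for every $n\in\mathbb Z$.
\end{claim}

\noindent\emph{Proof of the claim.} The field $A'(\xi)$ is an iterated contour integral of currents near $z^\pm$. Since $A$ is regular, the correlator has no pole at $\xi'=\xi(\chi)$. So the residue is an integral over a fixed circle around $\xi(\chi)$ which encloses $\xi$. This integral is holomorphic in $\xi$ because $A'$ is regular.

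\medskip

By \eqref{eq:loop}, the fields $J_{\rm ev}$ and $J^+J^-={:}J_{\rm ev}^2{:}-{:}J_{\rm od}^2{:}$ are regular. By the claim, regularity is preserved by normally ordered multiplication with derivatives of $J_{\rm ev}$. In particular $\mathsf T={:}J_{\rm od}^2{:}$ is regular. Write $p_j=D^{j-1}J_{\rm od}/(j-1)!$. Wick's theorem gives
\[
\mathsf T_{(1-n)}=\sum_{i+j=n}p_ip_j+\sum_{j\ge1}j\,p_{n+j}\frac\partial{\partial p_j}\qquad(n\ge1).
\]
Put $S=\sum_jp_jy^j/j$. Then
\[
\partial_y^2\cosh S=\sum_{n\ge1}y^{n-2}\,\mathsf T_{(1-n)}\cosh S,
\]
because both sides equal $(\partial_yS)^2\cosh S+(\partial_y^2S)\sinh S$. As $\cosh S=1+O(y^2)$, induction shows that every coefficient of $\cosh S$ is regular. Therefore
\[
\mathcal V(z^+,y)+\mathcal V(z^-,y)=\frac{2\,d\xi}y\,e^{-yD/2}:\exp\Big(\int_\xi^{\xi+y}J_{\rm ev}\,d\xi\Big)\cosh S:
\]
is regular. The residue of a form at $\chi$ equals the residue at $\xi(\chi)$ of the sum of its two branches. Since $x^k=e^{k\xi}$ is holomorphic in $\xi$, this residue is zero.
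\end{proof}

\subsection{Expansion over graphs}

We now insert $e^F$ at every point $\beta$. This removes the terms $L_\beta$ from Proposition \ref{prop:ward}, and leads to a sum over the following graphs.

\begin{definition}\label{def:graph}
Let $\mathcal G_{g,\mu}$ be the set of connected graphs with white and black vertices, in which every edge joins a white vertex to a black one. There are $N$ numbered legs, attached to white vertices and labelled $\sJ_{\mu_1},\dots,\sJ_{\mu_N}$. Each edge is labelled by a mode. Each vertex $v$ has a genus $g_v\geq0$ and a valency $n_v\ge1$ (counting legs), and $\sum_vg_v+b_1=g$. The allowed vertices and their weights are as follows.
\begin{itemize}
\item A white vertex has $(g_v,n_v)\ne(0,1)$. If its edges and legs are labelled $A_1,\dots,A_n$, its weight is $\omega_{g_v}(A_1,\dots,A_n)$.
\item A black vertex of genus $h\ge1$ is called a \emph{Bessel vertex}. Its edges are labelled $\sP_{\beta,j_1},\dots,\sP_{\beta,j_n}$ with a common $\beta$. Its weight is $\partial^nF_h/\partial p_{j_1}\cdots\partial p_{j_n}$ evaluated at $p_j=\bar P_{\beta,j}$.
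\item A black vertex of genus $0$ is called a \emph{leaf}. It has a single edge, labelled $\sI_j$, and its weight is $T_j(u)$.
\end{itemize}
The weight $\wt(\Gamma)$ is the product of the vertex weights. Automorphisms preserve all these data.
\end{definition}

We have $\sum_v(2g_v-2+n_v)=2g-2+N$. Together with \eqref{eq:support}, this shows that only finitely many graphs with a given number of leaves have nonzero weight.

\begin{proposition}\label{prop:ident}
Let $2g-2+N>0$, and compute the weights on the curve \eqref{eq:curve}. Then
\[
\mathfrak z(\mu)\sum_\lambda h_{g,\mu,\lambda}\frac{t^s}{s!}u_\lambda=\sum_{\Gamma\in\mathcal G_{g,\mu}\ \text{without leaves}}\frac{\wt(\Gamma)}{|\Aut\Gamma|}.
\]
\end{proposition}

\begin{proof}
Put $\tilde P_{\beta,j}=\eps\sP_{\beta,j}-\bar P_{\beta,j}$. A correlator with $n$ factors $\tilde P$ and $N$ factors $\sJ$ is $O(\eps^{n-N})$. So correlators extend to those power series in $\eps$ and the $\tilde P_{\beta,j}$ which are polynomial in each total order. By Proposition \ref{prop:bessel}, one such series is
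\[
\mathcal B=\prod_\beta\big(1+\tilde P_{\beta,1}/\bar P_{\beta,1}\big)^{C_{(1)}}\exp\sum_{h\ge2}\eps^{2h-2}F_h(\bar P_\beta+\tilde P_\beta).
\]
It is the expansion of a scalar multiple of $\prod_\beta e^{F(\sP_\beta)}$. Hence $L_\beta\mathcal B=0$, and the $t$-derivative of $\mathcal B$ at fixed $\sP$ is a scalar multiple of $\mathcal B$. Both operations lower the total order by a bounded amount. We may therefore apply Proposition \ref{prop:ward} to truncations of $\mathcal B$ and pass to the limit.

For a polynomial $O$ in the $\sJ_j$ this gives $\partial_t\cor{O\mathcal B}=\eps^r\cor{(\mathcal HO)\mathcal B}+K'\cor{O\mathcal B}$, with $K'$ independent of $O$. Since $\mathcal H1=0$, the functional $\Phi_t(O)=\cor{O\mathcal B}/\cor{\mathcal B}$ satisfies
\begin{equation}\label{eq:ode}
\partial_t\Phi_t(O)=\eps^r\Phi_t(\mathcal HO).
\end{equation}

Expand $\log\mathcal B$ in powers of $\tilde P$. Its terms are the Bessel vertices, and the blocks of a correlator are the white vertices. Blocks of type $(0,1)$ vanish on $\tilde P$, and each vertex carries the factor $\eps^{2g_v-2+n_v}$. Dividing by $\cor{\mathcal B}$ removes the components without legs. So the joint cumulant of $\sJ_{\mu_1},\dots,\sJ_{\mu_N}$ under $\Phi_t$ is a sum over connected graphs. For $(g,N)\ne(0,1)$, its coefficient of $\eps^{2g-2+N}$ is the graph sum in the statement.

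We now let $t\to0$. The substitution \eqref{eq:scale} rescales $\eps$ and the coordinates $v_\beta$, and it leaves $\mathcal B$ unchanged. So the graph sum equals $c^{(|\mu|+q(2g-2+N))/M}$ times its value at $(t_0,u')$, and it tends to $0$. The remaining coefficient, $\omega_0(\sJ_j)$, tends to $u_j$. Hence $\Phi_t$ tends to evaluation at $\sJ_j=u_j/\eps$.

The operator $\mathcal H$ lowers the energy, so \eqref{eq:ode} has only one solution with this limit, namely
\[
\Phi_t(\sJ_{\mu_1}\cdots\sJ_{\mu_N})=\big\langle e^{\sum_iu_i\alpha_i/(i\eps)}e^{t\eps^r\mathcal H}\alpha_{-\mu_1}\cdots\alpha_{-\mu_N}\big\rangle .
\]
Taking cumulants and comparing with \eqref{eq:def} completes the proof.
\end{proof}

\section{The ELSV formula and quasi-polynomiality}\label{sec:elsv}

Lemma \ref{lem:shift} reduces everything to the base curve. We work on it throughout this section, so that $\chi^M=1/b$ and $\beta^M=-1$.

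\subsection{The weights of white vertices}

Put $\Xi_i=z^i/(1-bz^M)$ for $0\le i<M$. The following computation is modelled on \cite{LPSZ}, with Beta integrals in place of Gamma integrals.

\begin{proposition}\label{prop:omega}
For $2g-2+n>0$,
\[
\omega_{g,n}=r^{2g-2+n}(1-\rho)^{g-1}\sum_{0\le i_1,\dots,i_n<M}b^{\frac{q(2g-2+n)+\sum i_l}M}\int_{\Mb_{g,n}}\Omega_g(i_1,\dots,i_n)\prod_{l=1}^nd\Big(\frac1{1-\psi_lD/M}\,\Xi_{i_l}\Big)(z_l).
\]
\end{proposition}

\begin{proof}
We compute the data of Theorem \ref{thm:eyn}. At $\chi$ we have $(z\partial_z)^2\xi=-b/a$ and $z\partial_zY=\chi^qM/r$. So we may take $\zeta=\sqrt{b/a}\,\log(z/\chi)+\cdots$, and then
\[
\Delta_\chi=-\sqrt{a/b}\,\frac Mr\chi^q,\qquad \phi_\chi=\sqrt{a/b}\,\frac\chi{z-\chi}=-\sqrt{a/b}\,\sum_{i=0}^{M-1}\chi^{-i}\,\Xi_i .
\]

Let $\chi_0=b^{-1/M}>0$, which is the maximum point of $x$ on $(0,\infty)$. By Laplace's method, $\mathcal L_{\chi_0}(\eta)$ is the asymptotic expansion of $\sqrt{X/2\pi}\,x(\chi_0)^{-X}\int_0^\infty x^X\eta$ as $X=1/\psi\to+\infty$. We have $\Xi_id\xi=z^{i-1}dz/(1+z^M)$, and $\int x^XdY=-X\int x^Xz^{q-1}(1-bz^M)dz$. Euler's Beta integral therefore gives
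\[
\int_0^\infty x^X\Xi_i\,d\xi=\frac{\Gamma\big(\frac{X+i}M\big)\Gamma\big(\frac{bX-i}M+1\big)}{M\,\Gamma(aX+1)},\qquad
\int_0^\infty x^XdY=\frac{(1+aq)X\,\Gamma\big(\frac{X+q}M\big)\Gamma\big(\frac{bX-q}M-1\big)}{M\,\Gamma(aX)}.
\]
Now use Stirling's series
\[
\Gamma(X+h)\sim\sqrt{2\pi}\,X^{X+h-\frac12}e^{-X}\exp\sum_{j\ge1}\frac{(-1)^{j+1}B_{j+1}(h)}{j(j+1)X^j}
\]
and the identity $B_{j+1}(1-h)=(-1)^{j+1}B_{j+1}(h)$. The constant term of $\mathcal L_\chi(\eta)$ is the value of $\eta/d\zeta$ at $\chi$. Rotating $z$ by an $M$-th root of unity preserves $d\xi$. So for every $\chi$, in the notation \eqref{eq:Rt},
\[
\mathcal L_\chi(\Xi_id\xi)=\sqrt{a/b}\,(1-\rho)\chi^i\,\sR_i(\psi),\qquad
\sR_{\chi'\chi}=\frac1M\sum_{i=0}^{M-1}(\chi/\chi')^i\,\sR_i,\qquad t_{\chi,j}=\mathsf t_j .
\]

The edge and leg factors of Theorem \ref{thm:eyn} become
\[
\frac1M\sum_i(\chi/\chi')^i\,\frac{1-\sR_i(\psi)\sR_{\rmd{-i}}(\psi')}{\psi+\psi'},\qquad
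-\sqrt{a/b}\,\sum_i\chi^{-i}\,\sR_{\rmd{-i}}(\psi)\,d\Big(\frac1{1-\psi D}\,\Xi_i\Big).
\]
Give each half-edge the index of its factor $\sR$ as its remainder $\mathsf w$. The colour of a vertex $v$ then enters only through $(\chi/\chi_0)^{\sum\mathsf w(h)-q(2g_v-2+n_v)}$. Summing over the colours imposes the vertex conditions of \eqref{eq:Omegagraph} and gives a factor $M$ for each vertex. With the factors $1/M$ of the edges, this is $M^{1-b_1(\Gamma)}$.

We thus obtain $M^{2-2g}$ times the class \eqref{eq:Omegagraph}. Dividing all classes of degree $j$ by $M^j$ produces a further factor $M^{3g-3+n}$. The total constant is
\[
\Delta_{\chi_0}^{2-2g-n}\big(-\sqrt{a/b}\big)^n\chi_0^{-\sum i_l}M^{g-1+n}=r^{2g-2+n}\Big(\frac b{aM}\Big)^{g-1}b^{\frac{q(2g-2+n)+\sum i_l}M},
\]
and $b/(aM)=1-\rho$.
\end{proof}

To each mode $A$ we attach numbers $e(A)$ and $\ell_i(A)$, $0\le i<M$:
\begin{equation}\label{eq:legs}
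\begin{aligned}
e(\sJ_j)&=j, & \ell_i(\sJ_j)&=\delta_{i,\rmd j}\;j\binom{aj-1}{[j]},\\
e(\sP_{\beta,j})&=-j/a,\qquad & \ell_i(\sP_{\beta,j})&=(-1)^jj\rho\,\beta^i\binom{\rho j+i/M-1}j,\\
e(\sI_j)&=j/b, & \ell_i(\sI_j)&=\delta_{i,M-j}/b .
\end{aligned}
\end{equation}

\begin{lemma}\label{lem:weights}
For $2g-2+n>0$,
\begin{equation}\label{eq:stable}
\omega_g(A_1,\dots,A_n)=r^{2g-2+n}(1-\rho)^{g-1}\sum_{i_1,\dots,i_n}b^{\frac{q(2g-2+n)+\sum i_l}M}\int_{\Mb_{g,n}}\Omega_g(i_1,\dots,i_n)\prod_{l=1}^n\frac{\ell_{i_l}(A_l)}{1-e(A_l)\psi_l/M}.
\end{equation}
In the unstable cases,
\begin{align}
\omega_0(A,A')&=\frac{aM}{e(A)+e(A')}\Big(\frac{\ell_0(A)\ell_0(A')}b+\sum_{i=1}^{M-1}\ell_i(A)\,\ell_{M-i}(A')\Big),\label{eq:two}\\
\bar P_{\beta,j}&=(-1)^ja\beta^q\,\frac{1+aq}{j+aq}\binom{\rho j+q/M}{j-1}.\label{eq:one}
\end{align}
If $e(A)+e(A')=0$, then \eqref{eq:two} is read as a limit in the real parameter $a$, with $M$ fixed, $b=aM-1$ and $\rho=1/(aM)$.
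\end{lemma}

\begin{proof}
Integration by parts gives $A(dD^n\Xi_i)=e(A)^{n+1}A(\Xi_id\xi)$. We check that $e(A)A(\Xi_id\xi)=\ell_i(A)$. At $0$ we have $\sJ_j(\Xi_id\xi)=[z^{j-i}](1+z^M)^{aj-1}$. At $\beta$ we use the coordinate $U$, in which
\[
v_\beta=U(1-U)^{-\rho},\qquad \Xi_id\xi=-\frac{\beta^i}M(1-U)^{i/M-1}\frac{dU}U.
\]
At $\infty$ we have $\Xi_i=-b^{-1}w^{M-i}(1+O(w^M))$. These expansions give \eqref{eq:legs}, so \eqref{eq:stable} follows from Proposition \ref{prop:omega}.

Since $Dz=-z/b+(1+1/b)\,z\,\Xi_0$, we have
\[
(D_1+D_2)\log(z_1-z_2)=-\frac1b+aM\Big(\frac{\Xi_0(z_1)\Xi_0(z_2)}b+\sum_{i=1}^{M-1}\Xi_i(z_1)\,\Xi_{M-i}(z_2)\Big).
\]
Applying $d_1d_2$ and then the two modes gives \eqref{eq:two}. This computation is valid for all real $a>1/M$, and the left side of \eqref{eq:two} is continuous in $a$. Finally, $\bar P_{\beta,j}=-a\,[v_\beta^j]\,Y$ with $Y=\beta^qU(1-U)^{q/M}$. Lagrange inversion gives \eqref{eq:one}.
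\end{proof}

\subsection{Proof of the ELSV formula}

We can now state Theorem \ref{thm:2} in full.

\begin{theorem}\label{thm:elsv}
Let $2g-2+N>0$. For all $f$, $\lambda$ and $\mu$,
\begin{equation}\label{eq:graphsum}
h_{g,\mu,\lambda}=\frac{s!}{\mathfrak z(\mu)}\Big(\frac k{m!}\Big)^s\,[u_\lambda]\sum_{\Gamma\in\mathcal G_{g,\mu}}\frac{\wt(\Gamma)}{|\Aut\Gamma|}.
\end{equation}
White vertices are weighted by \eqref{eq:stable} and \eqref{eq:two}, Bessel vertices by the derivatives of $F_h$ at the point \eqref{eq:one}, and leaves by \eqref{eq:T}.
\end{theorem}

\begin{proof}
Take $t=t_0$ in Proposition \ref{prop:ident}, and expand the weights at $u=0$ by Lemma \ref{lem:shift}. Expanding the weight of a white vertex attaches any number of leaves to it. Expanding the point $\bar P_{\beta,j}=\omega_0(\sP_{\beta,j})$ attaches to a Bessel vertex any number of white vertices of genus $0$, each carrying one edge to the Bessel vertex and at least one leaf. Every graph in $\mathcal G_{g,\mu}$ arises in this way from a unique graph without leaves, and the factorials of the Taylor expansions supply the new automorphisms. Since $T_j(0)=0$, only graphs with at most $l(\lambda)$ leaves contribute, so the sum is finite.
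\end{proof}

If $\lambda=\emptyset$ there are no leaves. If $g=0$ or $f=f^\flat$, no Bessel vertex contributes. Only the graph with one white vertex then remains, and \eqref{eq:stable} gives \eqref{eq:ELSV}. This proves Theorem \ref{thm:2}.

\subsection{Proof of quasi-polynomiality}

We prove Theorem \ref{thm:1} in a finer form, which also controls the simultaneous poles.

\begin{theorem}\label{thm:fine}
Under the assumptions of Theorem \ref{thm:1}, the first equality in \eqref{eq:main} holds with
\begin{equation}\label{eq:pf}
R(\mu)=\sum_{I\subseteq\{1,\dots,N\}}\ \sum_{\mathbf j\in\mathcal D_g^I}\frac{P_{I,\mathbf j}}{\prod_{i\in I}(a\mu_i-j_i)},
\end{equation}
where $P_{I,\mathbf j}$ is a polynomial in the $\mu_i$ with $i\notin I$, and
\[
\deg P_{I,\mathbf j}\le3g-3+N'-\sum_{i\in I}\frac{3j_i-1}2 .
\]
For $I\ne\emptyset$ it vanishes unless $\sum_{i\in I}(j_i-1)\le2g-2$. The part of $P_\emptyset$ of degree $3g-3+N'$ is \eqref{eq:lead}.
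\end{theorem}

\begin{proof}
Consider a graph contributing to \eqref{eq:graphsum}. Call a white vertex unstable if $(g_v,n_v)=(0,2)$. Every unstable vertex is adjacent to a Bessel vertex, since otherwise $g=0$ and $N\le2$. Let $I$ be the set of legs at unstable vertices. For $i\in I$, let $\sP_{\beta,j_i}$ be the label of the edge at the same vertex. By \eqref{eq:support} we have $j_i\in\mathcal D_g$, and $\sum_{i\in I}(j_i-1)\le2g-2$ if $I\ne\emptyset$.

By Lemma \ref{lem:weights}, the $i$-th leg contributes $\mu_i\binom{a\mu_i-1}{[\mu_i]}$, and the factors $\mu_i$ cancel against $\mathfrak z(\mu)$. A leg in $I$ also contributes a constant times $1/(a\mu_i-j_i)$. The other $\mu_i$ enter through the integrals \eqref{eq:stable}. These give a polynomial of degree at most
\[
d(\Gamma)=\sum_{v\text{ stable white}}(3g_v-3+n_v).
\]
This proves \eqref{eq:pf}.

Let $n_0$ be the number of leaves and $n_u$ the number of unstable vertices. The sum of $3g_v-3+n_v$ over all vertices is $3g-3+N$ minus the number of edges. There are $n_0+\sum_{\rm Bessel}n_v$ edges. Hence
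\begin{equation}\label{eq:deg}
d(\Gamma)=3g-3+N+n_0-\sum_{\rm Bessel}(3g_v-3+n_v)-\Big(\sum_{\rm Bessel}n_v-n_u\Big).
\end{equation}
The last bracket is nonnegative, and $n_0\le l(\lambda)$. By \eqref{eq:support},
\[
\sum_{\rm Bessel}(3g_v-3+n_v)\ge\frac32\sum_{i\in I}(j_i-1)+|I| .
\]
This gives the bound on $\deg P_{I,\mathbf j}$.

By \eqref{eq:deg}, the degree $3g-3+N'$ is reached only by a single white vertex with $l(\lambda)$ leaves. Since $T_j=u_j+O(u^2)$, the leaves are labelled by the parts of $\lambda$, and $|\Aut\Gamma|=|\Aut\lambda|$. A leaf labelled $\sI_j$ contributes $b^{(M-j)/M}\ell_{M-j}(\sI_j)=b^{-j/M}$ to \eqref{eq:stable}. So the total exponent of $b$ is $s-\sum[\mu_i]$. In top degree only the constant term $M^{2g-1}$ of $\Omega_g$ contributes, and we obtain \eqref{eq:lead}.
\end{proof}

Top intersection numbers of $\psi$-classes are positive, so \eqref{eq:lead} is not zero. Theorem \ref{thm:1} follows.

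\section{Computations of the poles for completed cycles}\label{sec:poles}

In this section $f=l^m/m!$ and $\lambda=\emptyset$, so that $C_{(1)}=-(m^2-1)/24$. We first evaluate the formula in the simplest case with a pole, and then prove Theorem \ref{thm:3}.

\subsection{One-part numbers in genus one}

\begin{proposition}
For $g=N=1$ and $\mu\equiv-q\pmod M$,
\[
R(\mu)=\frac r{24}\Big(b\mu+\frac ba-a-M-2q\Big)+\frac{(m^2-1)(b-aq)}{24\,a\,(a\mu-1)} .
\]
\end{proposition}

\begin{proof}
By \eqref{eq:chiodo}, the push-forwards to $\Mb_{1,1}$ of $\ch_1R^\bullet\pi_*\mathcal S$ and $\ch_1R^\bullet\pi_*(\mathcal S\otimes\omega_{\log}^{\otimes2})$ have degrees $\frac1{24M}$ and $\frac1{24}(M+2q+\frac1M)$. Those of $\psi_1$ and $c_1(\mathbb E)$ have degree $\frac M{24}$. So the graph with one white vertex gives the first term. In each of the other $M$ graphs, the leg is joined to a Bessel vertex of genus $1$ through an unstable vertex. Their total weight is $\sum_\beta C_{(1)}\,\omega_0(\sJ_\mu,\sP_{\beta,1})/\bar P_{\beta,1}$, which gives the second term.
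\end{proof}

\begin{remark}\label{rem:HK}
For $k=2$ and $r=q=1$ we get
\[
h_{1,(\mu),\emptyset}=s!\binom{\mu-1}{s-1}\frac{2\mu^2-6\mu+7}{24(\mu-1)},\qquad \mu=3s-1 .
\]
The first three values are $\frac18$, $\frac94$ and $\frac{261}4$, as one also finds directly from \eqref{eq:def}. The numerator has no real root. Shifting the entries of the binomial coefficient by integers multiplies $R$ by a rational function with real zeros and poles. Hence no such change of prefactor makes $R$ a polynomial of degree at most $1$. For completed cycles and prefactors of this kind, the bound $3g-3+N$ of \cite[Theorem 8.1]{HK} must therefore be understood as a bound on the degree of a rational function.
\end{remark}

\subsection{Minimality of the denominator}

\begin{lemma}\label{lem:bgw}
If $r=1$, then $C_{(j)}\ne0$ for every odd $j$.
\end{lemma}

\begin{proof}
In this case
\[
L=\frac12\sum_{i+j>2}p_ip_j\alpha_{i+j-2}+\frac12\sum_{i,j}p_{i+j+2}\alpha_i\alpha_j+\frac{p_2}8,
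\]
and $F$ depends only on the odd variables. The coefficients of the variables $p_{2n+2}$ in $Le^F=0$ are the Virasoro constraints of the Br\'ezin--Gross--Witten tau-function. Put $\tilde p=-1/p_1$. The constraints say that $\alpha_1F_1=\tilde p/8$ and that, for $h\ge2$,
\[
\alpha_{2n+1}F_h=\tilde p\sum_{i\ge3\text{ odd}}p_i\,\alpha_{i+2n}F_h+\frac{\tilde p}2\sum_{i+j=2n}\Big(\alpha_i\alpha_jF_{h-1}+\sum_{h'+h''=h}\alpha_iF_{h'}\,\alpha_jF_{h''}\Big).
\]
Note that $\alpha_1\tilde p=\tilde p^2$. By induction on $h$ and descending induction on $n$, each $\alpha_{2n+1}F_h$ is a polynomial in $\tilde p,p_3,p_5,\dots$ with nonnegative coefficients. For $n=h-1$ the right side contains $\alpha_1F_1\cdot\alpha_{2h-3}F_{h-1}$. Hence $\alpha_{2h-1}F_h=(2h-1)C_{(2h-1)}p_1^{1-2h}$ is nonzero for all $h$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:3}]
Let $j=2h-1$ with $1\le h\le g$, and assume that $j=1$ or $r=1$. Then $C_{(j)}\ne0$. The decomposition \eqref{eq:pf} is unique, so by symmetry it suffices to show that $P_{\{1\},j}\ne0$.

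Take a graph contributing to $P_{\{1\},j}$. Its first leg is joined through an unstable vertex to a Bessel vertex. That vertex has genus at least $h$ by \eqref{eq:support}, and valency at least $2$ by connectedness. The other legs lie on stable vertices. So some edge joins a Bessel vertex to a stable vertex, and the last bracket in \eqref{eq:deg} is at least $1$. It follows that
\[
d(\Gamma)\le3(g-h)-3+N .
\]

Equality holds only when there is a single Bessel vertex, of genus $h$ and valency $2$. By \eqref{eq:support} its edges are labelled $\sP_{\beta,j}$ and $\sP_{\beta,1}$. The second edge leads to a white vertex of genus $g-h$ carrying the legs $2,\dots,N$, and this vertex is stable because $N\ge3$. Put $i=\rmd{-\mu_1}$ and $i'=\rmd{\mu_1+2hq}$. Up to a nonzero constant, the part of $P_{\{1\},j}$ of degree $3(g-h)-3+N$ is
\[
\sum_\beta\frac{-jC_{(j)}}{(-a\beta^q)^{2h}}\,\ell_i(\sP_{\beta,j})\,\ell_{i'}(\sP_{\beta,1})\int_{\Mb_{g-h,N}}\frac1{\prod_{l=2}^N(1-\mu_l\psi_l)} .
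\]
The exponent $i+i'-2hq$ of $\beta$ is divisible by $M$, so the $M$ summands are equal. By \eqref{eq:legs}, $\ell_i(\sP_{\beta,j})$ can vanish only if $\rho j+i/M$ is an integer, which forces $m\mid kj$. Likewise $\ell_{i'}(\sP_{\beta,1})$ can vanish only if $m\mid k$. Our assumptions exclude both cases, and so $P_{\{1\},j}\ne0$.

For $r=1$ the set $\mathcal D_g$ consists exactly of the odd numbers below $2g$. Hence every factor of the denominator is needed.
\end{proof}

\end{document}
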